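# Certified thermometry with spin-dependent lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We describe an impurity thermometer whose error bars hold whether or not it equilibrates. One atom is scattered repeatedly from a single copy of a thermal lattice gas and is given a small, known energy gain or loss between collisions. The record yields a confidence interval that is valid for every Hamiltonian and coupling strength. When the contact is ergodic and the energy distribution is locally Gaussian, the center of the interval attains the Cramér–Rao limit $\delta T/T=\sqrt{k_B/C}$ set by the heat capacity $C$. We also prove that every thermometer with such a guarantee must disturb the sample. Fixing the inverse temperature to within $\delta$, with failure probability $p$, requires displacing the sample's energy by $\ln(1/p)/\delta$. This bound is sharp, and we determine the full trade-off between precision and disturbance to leading order.

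## 1. Introduction

Atoms in optical lattices are most valuable as quantum simulators where their properties cannot be calculated. In that regime, temperature cannot be inferred by fitting a theory of the gas. Density fluctuations provide one alternative [1, 2], but they must be averaged over many images or many independent regions.

McKay and DeMarco proposed a more general approach [3]. A dilute impurity gas, decoupled from a spin-dependent lattice, equilibrates with the lattice atoms and is then imaged in time of flight. The impurities must interact weakly, thermalize before heating intervenes, and have a small heat capacity. The last condition limited their Mott-insulator example to 500 impurities for a 5% temperature shift. In general, balancing a shift of order $N/C$ against the shot noise $N^{-1/2}$ of $N$ impurities leaves a relative error of order $C^{-1/3}$. Thermalization was later found to be strongly suppressed in such a mixture [4].

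Subsequent work has relaxed some of these conditions. Non-equilibrium probes do not need to thermalize, but they require a model of the collisions [5, 6]. Johnson *et al.* removed the need for a model by using the Tasaki–Crooks relation [7], at the cost of reconstructing work distributions from many thermal preparations. Temperatures have been defined for arbitrary systems through the direction of the mean heat flow [8, 9], and the invasiveness of thermometry has been calculated in specific models [10, 11]. Existing versions of Bohr's energy–temperature complementarity bound the product of equilibrium uncertainties [12, 13]. To our knowledge, no earlier method gives a guaranteed error bar from one copy of an arbitrary system, and the disturbance that such a guarantee requires has not been determined.

We solve both problems. Our thermometer deliberately heats and then cools the sample, and uses the second law to bound the temperature from each side. Back-action thereby becomes the signal.

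Several ingredients are known. The impurity acts as a Creutz demon [14]. Equation (4) is a Jarzynski equality with a Jacobian factor, for unital dynamics [15, 16], and we invert it to obtain a confidence set as in [17]. Equation (6) is a discrete form of ergodic adiabatic invariance, related to Rugh's temperature formula [18]. The new results are the resulting thermometer, its optimality, and the lower bound for all thermometers.

Section 2 defines the measurement. Section 3 proves its validity and calculates its precision. Section 4 derives the lower bound and compares the two. Section 5 discusses practical limitations. The work is entirely theoretical.

## 2. Scattering an Impurity

We set $k_B=1$. The sample is any system with a finite-dimensional Hilbert space, such as a Bose–Hubbard gas with fixed atom number on a finite lattice. Its Hamiltonian $H$, with eigenvalues $E_a$, is unknown. We are given one copy of the Gibbs state $\rho_\beta$, with $\beta>0$.

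At a trial inverse temperature $b$, the partition function, mean energy and energy variance are $Z(b)$, $U(b)$ and $\sigma^2(b)$. We write $U=U(\beta)$ and $\sigma=\sigma(\beta)$, so that $C=\beta^2\sigma^2$. The canonical entropy

$$s(E)=\min_b\,[\,bE+\ln Z(b)\,] \tag{1}$$

is concave and satisfies $s'(U(b))=b$.

The impurity occupies a spin state that experiences its own one-dimensional lattice, which ends at the sample. Its energy $y$ lies in a band $(0,Y)$. A collision conserves the total energy $\mathcal E=E_a+y$. The levels with $\mathcal E-Y<E_a<\mathcal E$ are *open*, and they span a space $\mathcal H_{\mathcal E}$.

With impurity states normalized per unit energy, a collision of any strength is described by a unitary matrix $M(\mathcal E)$ on $\mathcal H_{\mathcal E}$ [19]. We take this as the definition of a *contact*. The matrix is unknown, and it may be drawn afresh at random for each collision. Preparation and measurement of $y$ are treated as exact.

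To change the impurity energy without leaving the band, define

$$v(y)=\frac{Y}{\pi}\sin^2\frac{\pi y}{Y},\qquad \cot\frac{\pi\varphi_\theta(y)}{Y}=\cot\frac{\pi y}{Y}-\theta , \tag{2}$$

with $v=0$ outside the band. The map $\varphi_\theta$ is the flow of $dy/d\theta=v(y)$.

We choose a gain $0<h\le1$, integers $m$ and $n$, and energy budgets $X_+,X_-\ge3Y$. The initial energy $y_0$ is uniformly random. Step $j$ of the measurement has two parts.

1. Scatter the impurity a random number of times, uniform in $\{1,\dots,m\}$. Start at energy $y_{j-1}$, measure each outgoing energy, and relaunch at that energy. Call the last outcome $y_j'$.
2. Set $y_j=\varphi_{\theta_j}(y_j')$, where $\theta_j=\pm h$.

The record determines the work, the entropy supplied, and the heat absorbed by the sample:

$$W_j=\sum_{i\le j}(y_i-y_i'),\qquad k_j=\sum_{i\le j}\ln\varphi_{\theta_i}'(y_i'),\qquad Q_j=W_j+y_0-y_j. \tag{3}$$

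We use $\theta=+h$ until $W\ge X_+-2Y$, and then $\theta=-h$ until $W\le-X_-+2Y$. The run ends after at most $n$ steps.

Each step changes $W$ by less than $Y$. The change in the sample's energy always lies within $Y$ of $W$, and therefore never leaves $[-X_-,X_+]$. The total energy after step $j$ is $\mathcal E_j=\mathcal E_0+W_j$.

## 3. Impurity and Lattice Gas

### 3.1. Error Bars at Any Coupling

We first show that the record constrains $\beta$ without any assumption about thermalization.

**Result 1.** *For every $H$, every contact and every $\beta$, the interval*

$$\mathcal I=\{b>0:\ bQ_j>k_j-\ln(n^2/p)\ \text{ at every step } j\}$$

*contains $\beta$ with probability at least $1-p$.*

*Proof.* First fix the signs $\theta_i$ in advance. We claim that

$$\big\langle e^{k_j-\beta Q_j}\big\rangle=1 . \tag{4}$$

Describe the sample and impurity by an operator-valued density in $y$. Initially this density is $e^{-\beta H}dy/(ZY)$. Since $Q_j$ is the final minus the initial sample energy, the factor $e^{-\beta Q_j}$ replaces the initial density by $\mathbb 1\,dy/(ZY)$ and inserts $e^{-\beta H}$ at the end.

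At each total energy, the density $\mathbb 1\,dy$ is the identity on $\mathcal H_{\mathcal E}$, with measure $d\mathcal E$. It is therefore unchanged by $M(\mathcal E)$ and by the energy measurement. A gain step weighted by its share of $e^{k_j}$ also leaves it unchanged, because $\varphi'(y')\,dy'=dy$. The average in (4) is thus $\int_0^Y\mathrm{Tr}\,e^{-\beta H}dy/(ZY)=1$.

Markov's inequality now gives

$$P(\beta Q_j\le k_j-c)\le e^{-c}. \tag{5}$$

In the actual run, the signs up to step $j$ are specified by $j$ and the number of heating steps. There are at most $n^2$ such pairs. Summing (5) over them with $c=\ln(n^2/p)$ proves the result. ∎

Steps with $Q_j>0$ bound $\beta$ from below, and steps with $Q_j<0$ bound it from above. Poor thermal contact can make $\mathcal I$ uninformative, but cannot raise its failure probability above $p$.

### 3.2. Thermalization

Thermal contact enters only when we ask how narrow $\mathcal I$ is. Consider the channel on $\mathcal H_{\mathcal E}$ consisting of a collision followed by the energy measurement. We call the contact *ergodic* if, for almost every $\mathcal E$, the only stationary state of this channel is maximally mixed. For a nondegenerate spectrum, this means that collisions connect all open levels. Every sample admits such a contact, for example a Haar-random $M$.

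For an ergodic contact, the average of the first $m$ powers of the channel converges to complete mixing. The variables $\mathcal E_j$ have probability densities, so exceptional energies do not matter. By dominated convergence, as $m\to\infty$ the record converges in total variation to that of an *ideal run*. In an ideal run, $y_j'=\mathcal E_{j-1}-E_a$, with $a$ uniform among the open levels.

Define

$$\Gamma(\mathcal E)=\dim\mathcal H_{\mathcal E},\qquad \Omega(\mathcal E)=\frac{\pi}{Y}\sum_a v(\mathcal E-E_a)\le\Gamma(\mathcal E),\qquad S=\ln\Omega .$$

**Result 2.** *Suppose that $\Gamma\le R\,\Omega$ throughout the range of energies that an ideal run can reach. With probability at least $1-\eta$,*

$$\max_{j\le n}\big|S(\mathcal E_j)-S(\mathcal E_0)-k_j\big|=O\big(hR\sqrt{n/\eta}+nh^2R^2\big). \tag{6}$$

*Given the past, the mean of $|W_j-W_{j-1}|$ is at least $hY/(e\pi R)$.*

*Proof.* We have $v\le Y/\pi$, $|v'|\le1$ and $|v''|\le2\pi/Y$. Hence $|S'|\le\pi R/Y$, and $S'$ has Lipschitz constant $O(R^2/Y^2)$. Expanding the flow gives

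$$\varphi_\theta(y)-y=\theta v(y)+O(h^2Y),\qquad \ln\varphi_\theta'(y)=\theta v'(y)+O(h^2).$$

One step therefore changes $S-k$ by

$$\theta\,[\,S'(\mathcal E)v(y)-v'(y)\,]+O(h^2R^2).$$

Averaging over the open levels gives $\langle v\rangle=Y\Omega/(\pi\Gamma)$ and $\langle v'\rangle=Y\Omega'/(\pi\Gamma)$. The bracket thus has zero conditional mean, and its magnitude is at most $2R$. Kolmogorov's maximal inequality for martingales yields (6).

Finally, $|d\ln v/d\theta|\le1$ along the flow, so $|\varphi_\theta(y)-y|\ge hv(y)/e$. The last claim follows from $\langle v\rangle\ge Y/(\pi R)$. ∎

The recorded quantity $k$ therefore measures the entropy change of the unknown sample.

### 3.3. Heat Capacity

Consider a sequence of samples at the same $\beta$, with $\sigma\to\infty$. In this subsection we assume a local limit law: for every bounded interval $B$,

$$\sigma\,P(E-U-z\sigma\in B)\longrightarrow |B|\,\frac{e^{-z^2/2}}{\sqrt{2\pi}}, \tag{7}$$

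uniformly for bounded $z$. This holds, for example, for independent identical cells whose levels do not lie in an arithmetic progression [20]. For an interacting gas it is a hypothesis, which Section 3.4 does not use.

Let $\bar v$ be the mean of $v$ in the distribution proportional to $e^{-\beta y}$ on $(0,Y)$. Fix $x>0$, and use a predetermined schedule of $n_1$ heating steps followed by $2n_1$ cooling steps, where

$$n_1h\bar v=x\sigma,\qquad h\sigma\to0 .$$

Apply (5) only at the end of each sweep, with $c=\ln(2/p)$. The resulting interval $(b_-,b_+)$ again has failure probability at most $p$ for every sample.

**Result 3.** *Assume (7), ergodic contacts, and sufficiently large $m$. Then, in probability,*

$$b_\pm=\beta-\frac{\zeta}{\sigma}\pm\frac1\sigma\left(\frac cx+\frac x2\right)+O\!\left(\frac{\beta Y}{x\sigma}\right)+o\!\left(\frac1\sigma\right), \tag{8}$$

*where $\zeta=(E_{\rm initial}-U)/\sigma$ is asymptotically standard normal.*

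*Proof.* Write $\Omega(\mathcal E)$ as $Ze^{\beta\mathcal E}$ times the thermal average of $(\pi/Y)e^{-\beta(\mathcal E-E)}v(\mathcal E-E)$, and treat $\Gamma$ similarly. Equation (7) gives, uniformly for bounded $z=(\mathcal E-U)/\sigma$,

$$S(\mathcal E)=\beta\mathcal E-\frac{z^2}{2}+\text{const}+o(1),\qquad \langle v\rangle\to\bar v,\qquad R=O(1).$$

Stop the run if $z$ leaves a large fixed interval. Up to that time, $W_j$ differs from $\sum_i\theta_i\langle v\rangle$ by $O(hY\sqrt{n_1}+n_1h^2Y)$ in probability, which tends to zero. The stopping therefore has arbitrarily small probability, and the two sweeps end at $W_\pm=\pm x\sigma+o(\sigma)$.

The right side of (6) also tends to zero, so

$$k_\pm=\beta W_\pm\mp x\zeta-\frac{x^2}{2}+o(1).$$

The endpoints are $b_\mp=(k_\pm-c)/Q_\pm$. Substituting $Q_\pm=W_\pm+O(Y)$ gives (8). ∎

Now let $\beta Y\to0$ after $\sigma\to\infty$. The midpoint of the interval becomes $\beta-\zeta/\sigma$, so the temperature estimate has asymptotic standard deviation

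$$\frac{\delta T}{T}=\frac1{\sqrt C}. \tag{9}$$

The Fisher information of $\rho_\beta$ is $\sigma^2$. Equation (9) is therefore the Cramér–Rao limit for an observer who knows $H$ and may perform any measurement.

The half-width in (8) is smallest at $x=\sqrt{2c}$, where its relative size is $\sqrt{2\ln(2/p)/C}$. At 95% confidence the prefactor is 2.72, compared with 1.96 when $H$ is known. The ratio tends to one as $p\to0$.

The Mott-insulator example of [3] has 150,000 atoms and a heat capacity of 0.8 per atom. If it obeys (7), the standard error in this ideal limit is 0.29%, and the guaranteed 95% interval is $\pm0.78\%$. The sample's energy is displaced by about $940\,T$ in each direction.

### 3.4. General Spectra

We return to the interval $\mathcal I$ of Result 1 and allow an arbitrary spectrum. Define

$$\Phi(b)=\max_{-X_-\le u\le X_+}\,[\,s(U+u)-s(U)-bu\,]. \tag{10}$$

By concavity, the maximizer $u_b$ is the point of $[-X_-,X_+]$ nearest to $U(b)-U$.

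Fix $0<\eta<1/4$. Suppose that every energy in

$$[\,U-X_--\sigma/\sqrt\eta,\ \ U+X_++\sigma/\sqrt\eta\,]$$

equals $U(b)$ for some $b>0$. Let $\beta_{\max}$ be the largest of these values of $b$. Let $P_*>0$ be a lower bound, over all of them, on the probability in $\rho_b$ that $|E-U(b)|\le Y/4$. With $L=X_++X_-$, set

$$K_0=\beta_{\max}Y+\ln(2/P_*),\qquad K=K_0+\ln(L/Y).$$

Section 4.2 shows that $K$ is small for lattice systems.

**Result 4.** *For an ergodic contact, one can choose $h$ and $n$, with $\ln n=O(K)$, such that the following holds for sufficiently large $m$. With probability at least $1-4\eta$, the interval $\mathcal I$ excludes every $b$ satisfying*

$$\Phi(b)\ \ge\ \ln(1/p)+A\,[\,K+|b-\beta|(\sigma+Y)\,]. \tag{11}$$

*The constants depend only on $\eta$.*

*Proof.* By Chebyshev's inequality, the initial sample energy is within $\sigma/\sqrt\eta$ of $U$, except with probability $\eta$. Then $\xi=\mathcal E_0-U$ obeys $|\xi|\le\sigma/\sqrt\eta+Y$. Both $\mathcal E$ and $\mathcal E-Y/2$ remain in the range specified above.

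We first compare $S$ with $s$. Taking $b'=s'(\mathcal E)>0$ gives $\Gamma\le e^{b'\mathcal E}Z(b')=e^{s(\mathcal E)}$.

Next choose $b'$ such that $U(b')=\mathcal E-Y/2$. The number of levels within $Y/4$ of $U(b')$ is at least

$$P_*Z(b')e^{b'(\mathcal E-3Y/4)}\ge P_*e^{s(\mathcal E)-\beta_{\max}Y}.$$

Each contributes at least $1/2$ to $\Omega$. Thus

$$e^{s-K_0}\le\Omega\le\Gamma\le e^{s}, \tag{12}$$

and Result 2 applies with $R=e^{K_0}$.

During the run, $W$ travels a total distance of at most $2L$. The expected number of steps is therefore at most $2e\pi RL/(hY)$. Take $n$ to be this number divided by $\eta$, rounded up. The ideal run then completes both sweeps, except with probability $\eta$.

Take $h$ to be a small constant times $\eta^2Y/(R^3L)$. The left side of (6) is then at most one, except with probability $\eta$, and $\ln n=O(K)$. A fourth $\eta$ accounts for finite $m$.

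Fix $b$ and let $F(E)=s(E)-bE$. Equations (6) and (12), together with $|Q_j-W_j|\le Y$, give

$$k_j-bQ_j\ge F(\mathcal E_j)-F(\mathcal E_0)-K_0-1-bY .$$

Concavity gives $F(\mathcal E_0)\le F(U)+|b-\beta||\xi|$.

Between $U$ and $U+u_b$ we have $|F'|\le|b-\beta|$. In particular $\Phi(b)\le|b-\beta||u_b|$, so (11) with large $A$ implies $|u_b|>2|\xi|+3Y$. The sweeps move in steps smaller than $Y$. Some $\mathcal E_j$ therefore lies between $U$ and $U+u_b$, within $|\xi|+3Y$ of the latter.

At that step, using $bY\le K_0+|b-\beta|Y$, we obtain

$$k_j-bQ_j\ge\Phi(b)-2K_0-1-|b-\beta|(2|\xi|+4Y).$$

For large $A$, condition (11) makes this at least $\ln(n^2/p)$. Hence $b\notin\mathcal I$. ∎

## 4. Limitations on Any Thermometer

### 4.1. Minimum Disturbance

We now consider an arbitrary device that interacts with the sample through a bounded number of collisions and outputs a set $\mathcal I$. It may use feedback, quantum memory, and impurities in superpositions or entangled states. Free impurities, with $Y=\infty$, are allowed. We call the device *certified* if $P(\beta\notin\mathcal I)\le p$ for every Hamiltonian, contact and $\beta$.

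Fix a sample at inverse temperature $\beta$, and a value $b\ne\beta$. Set $X_b=X_-$ if $b>\beta$, and $X_b=X_+$ if $b<\beta$.

Regard the sample as starting in a random energy eigenstate. Let $\ell_j$ be the probability that an energy measurement after collision $j$ would find it displaced by more than $X_b$. The relevant direction is downward for $b>\beta$ and upward for $b<\beta$. Define the leakage $\lambda=\sum_j\sqrt{\ell_j}$. The thermometer of Section 2 has $\lambda=0$.

**Result 5.** *If a certified thermometer excludes $b$ with probability $P$ on this sample, then*

$$p\ \ge\ e^{-|b-\beta|X_b}\,\big(\sqrt P-\lambda\big)_+^2 . \tag{13}$$

*If $P\ge1/2$ and $\lambda\le1/4$, then also*

$$\ln(1/p)\le\Phi(b)+2|b-\beta|\sigma+\ln16 . \tag{14}$$

*Proof.* Suppose that $b>\beta$. We construct a colder sample that imitates the given one until its energy reaches a hidden floor.

Choose $\beta_1\in[\beta,b]$ and put $\delta=b-\beta_1$. Let $\epsilon_1<\epsilon_2<\cdots$ be the distinct energies of $H$, and let $\Pi_i$ project onto energies at least $\epsilon_i$. Define

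$$g_1=e^{\delta\epsilon_1},\qquad g_i=e^{\delta\epsilon_i}-e^{\delta\epsilon_{i-1}}\quad(i>1),$$

so that $\sum_i g_i\Pi_i=e^{\delta H}$. Omitting sectors of zero weight, set

$$\tilde H=\bigoplus_i\left(H-\frac{\ln g_i}{b}\right)\Big|_{\,\mathrm{ran}\,\Pi_i}. \tag{15}$$

In the Gibbs state of $\tilde H$ at inverse temperature $b$, the level label $a$ has probability $w_a(\beta_1)=e^{-\beta_1E_a}/Z(\beta_1)$. Given $a$, each sector $i$ containing that level has probability $g_ie^{-\delta E_a}$.

Let $\epsilon_*$ be the lowest level at or above $E_a-X_b$. The sector contains all levels at or above $E_a-X_b$ with probability

$$e^{\delta(\epsilon_*-E_a)}\ge e^{-\delta X_b}. \tag{16}$$

We next give $\tilde H$ a contact that preserves the sector, so that the energy offsets in (15) are invisible. In sector $i$, the matrix $G=\Pi_iM(\mathcal E)\Pi_i$ is a contraction on the open levels. Its polar decomposition can be written $G=J\cos\Theta$, with $J$ unitary and $\Theta$ Hermitian.

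Use the unitary $Je^{\pm i\Theta}$, with a fresh random sign at each collision. This is an allowed contact, and its channel has Kraus operators $G$ and $J\sin\Theta$. The probability of any output is therefore at least its probability on the branch in which $G$ acts at every collision.

Purify the device and any randomness in $M$. For the original sample starting in level $a$, let $\psi_j$ be the joint state after collision $j$, and let $P_a$ be the probability of excluding $b$. Inserting the projectors one at a time shows that the $G$ branch differs from the original final state by at most $\sum_j\|(1-\Pi_i)\psi_j\|$ in norm.

For the sectors counted in (16), this is at most $\lambda_a$, the leakage conditioned on level $a$. Applying the certification requirement to $\tilde H$ at $b$ gives

$$p\ge e^{-|b-\beta_1|X_b}\sum_a w_a(\beta_1)\big(\sqrt{P_a}-\lambda_a\big)_+^2 . \tag{17}$$

For $b<\beta$, take $\beta_1\in[b,\beta]$, order the levels downward, and replace floors by ceilings. Equation (17) follows in the same way.

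Minkowski's inequality gives $\sum_a w_a(\beta)\lambda_a^2\le\lambda^2$. Setting $\beta_1=\beta$ in (17) and applying the same inequality again proves (13).

For (14), choose $\beta_1=s'(U+u_b)$. Then either $\beta_1=b$ or $|u_b|=X_b$. Equations (1) and (10) give

$$\Phi(b)=D+|b-\beta_1|X_b,$$

where $D=\beta_1U+\ln Z(\beta_1)-s(U)$ is the relative entropy $D(\rho_\beta\|\rho_{\beta_1})$.

The levels with $|E_a-U|\le2\sigma$ carry at least $3/4$ of the probability. On these levels,

$$w_a(\beta_1)\ge w_a(\beta)\,e^{-D-2|b-\beta|\sigma}.$$

They contribute at least $1/4$ to $P$. The sum in (17) is therefore at least $e^{-D-2|b-\beta|\sigma}(1/2-1/4)^2$, which proves (14). ∎

### 4.2. Precision Versus Disturbance

For a thermometer that stays within its budget and excludes $b$ with probability approaching one, (13) becomes

$$|b-\beta|\,X_b\ \ge\ \ln(1/p). \tag{18}$$

This is an operational form of Bohr's complementarity. To rule out a higher temperature, the thermometer must heat the sample. To rule out a lower one, it must cool the sample. The bound concerns the largest displacement during the run, so returning the energy afterward does not evade it.

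The constant in (18) is sharp. In Result 3, keep only the heating sweep, take $c=\ln(1/p)$, and abort before the displacement can exceed $X=(x+o(1))\sigma$. The excluded values are

$$(\beta-b)X>c+x\zeta+x^2/2+O(\beta Y)+o(1).$$

The right side approaches $\ln(1/p)$ as $x$ and $\beta Y$ tend to zero.

More generally, (11) and (14) identify the optimal confidence for a given budget:

$$\ln(1/p_{\rm opt})=\Phi(b)+O\big(K+|b-\beta|(\sigma+Y)\big). \tag{19}$$

Here $p_{\rm opt}$ is the smallest failure probability of a certified thermometer that stays within the budget and excludes $b$ with probability at least $1/2$, for the given sample and ergodic contact. The remainder is small in two broad situations for a lattice with $V$ sites.

- **Subextensive energy fluctuations.** Let $\sigma_{\max}$ be the largest energy spread over the temperatures in Section 3.4, with $\beta_{\max}$ bounded. Choosing $Y=8\sigma_{\max}$ gives $P_*\ge3/4$ by Chebyshev's inequality. If $\sigma_{\max}=o(V)$, then for extensive budgets and fixed $b$ the remainder is $o(V)$. No finite correlation length is needed.

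- **Finite correlation length.** Consider bounded, finite-range interactions on a $d$-dimensional cubic lattice, with exponentially decaying correlations and energy variance of order $V$. The cumulative energy distribution is then within $O(V^{-1/2}\ln^{2d}V)$ of the Gaussian with the same mean and variance [21]. If these conditions hold uniformly over the temperatures considered, taking $Y$ to be a large multiple of $\ln^{2d}V$ gives $P_*\ge V^{-1/2}$. Hence $K=O(\ln^{2d}V)$.

Once the budget reaches $|U(b)-U|$, the function $\Phi(b)$ equals $D(\rho_\beta\|\rho_b)$. At $\beta_1=b$, the proof of (14) uses only the original Hamiltonian and applies to any measurement of it. Knowledge of $H$ therefore cannot improve this exponent.

Where the entropy is well approximated by a quadratic, writing $\delta=|b-\beta|$ gives

$$\Phi=\begin{cases}\delta X_b-X_b^2/(2\sigma^2), & X_b\le\delta\sigma^2,\\[2pt] \delta^2\sigma^2/2, & X_b\ge\delta\sigma^2.\end{cases}$$

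Solving $\Phi=c$ on the first branch reproduces the half-width in (8).

## 5. Practical Limitations

Results 3 and 4 describe slow measurements. Result 3 uses more than of order $C$ steps, and each step must last longer than the mixing time of the contact. No bound on that time can hold for all contacts. We have also neglected errors in preparing and measuring the impurity energy, which accumulate over the run.

Background heating can be included in the guarantee. If the sample undergoes additional unital noise, such as random momentum kicks, the proof of (4) still applies with $Q_j$ equal to its total energy change. If the noise adds at most $\bar Q$, the interval remains valid after replacing $Q_j$ by $Q_j+\bar Q$.

This correction is severe in a near-resonant lattice. At the heating power reported in [3], the Mott-insulator example of Section 3.3 would absorb its whole budget in less than a millisecond. An implementation would require small, well-isolated samples and much lower light scattering.

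Finally, the comparison Hamiltonian (15) is not local. Result 5 constrains thermometers that assume nothing about $H$. A device guaranteed only for a restricted family of Hamiltonians may disturb the sample less.

## 6. Conclusions

An impurity thermometer does not need weak coupling or verified equilibration to give a valid error bar. Given one copy of a Gibbs state and energy-conserving collisions, the second law supplies a confidence interval for any Hamiltonian. With ergodic contact, the same measurement attains the optimal error exponent. For locally Gaussian energy distributions it also reaches the heat-capacity limit $C^{-1/2}$.

A certified thermometer cannot leave the sample undisturbed throughout the measurement. Equations (18) and (19) give the disturbance that is necessary and sufficient. The optimal interval width at a fixed confidence level, and the best precision in a limited number of collisions, remain open.
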